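# Dirichlet process approximation by induction on the sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan and Ross bounded the distance between a random probability measure and a Dirichlet process in terms of a pair of identically distributed random measures. We give a short elementary proof of their theorem, for both of their classes of test functions and with smaller constants. The proof is an induction based on one observation: a step of the Pólya urn contracts suitably normalised mixed differences. It needs no Fleming–Viot process, no coupling of processes and no solution of a Stein equation.

## 1. The theorem and its earlier proofs

### Notation

Let $E$ be a compact metric space, $\pi$ a probability measure on $E$, and $\theta>0$. The Dirichlet process is $Z=\sum_iP_i\delta_{\xi_i}$, where $(P_i)$ has the Poisson–Dirichlet law $\mathrm{PD}(\theta)$ and the $\xi_i$ are i.i.d. with law $\pi$, independent of $(P_i)$. We use only its classical characterisation [7, §§3–4]: for every measurable partition $B_1,\dots,B_d$ of $E$, the vector $(Z(B_i))_i$ has the Dirichlet distribution with parameters $(\theta\pi(B_i))_i$.

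For a signed measure $\sigma$, write $\langle f,\sigma\rangle=\int f\,d\sigma$. Let $\|\sigma\|$ be its variation norm and $\sigma^n$ its $n$-fold product, and put $\sigma^{*2}(dx,dy)=\sigma(dx)\delta_x(dy)$. Set
$$(n)_m=n(n-1)\cdots(n-m+1),\qquad q_n=n(\theta+n-1).$$

Gan and Ross [11] use two classes of test functions $H$, with associated constants $L_1,L_2,L_3$.

* The class $\mathcal H_1$ consists of the functions $H(\mu)=h(\langle\varphi_1,\mu\rangle,\dots,\langle\varphi_k,\mu\rangle)$, where $\varphi_i\in C(E)$, $h\in C^2(\mathbb R^k)$, and
$$c_1=\max_i\|\partial_ih\|_\infty,\qquad c_2=\max_{i,j}\|\partial_{ij}h\|_\infty,\qquad c_3=\max_{i,j}\operatorname{Lip}(\partial_{ij}h)$$
are finite. Lipschitz constants refer to the $\ell^1$ norm. Here $L_m=c_ms^m$, with $s=\sum_i\|\varphi_i\|_\infty$.

* The class $\mathcal H_2$ consists of the functions $H(\mu)=\langle\varphi,\mu^k\rangle$, where $\varphi\in C(E^k)$. Here $L_m=(k)_m\|\varphi\|_\infty$.

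### Statement

**Theorem 1.** *Let $W,W'$ be random probability measures on $E$ with the same law, and let $\lambda>0$. Put $V=W'-W$, and define random signed measures $R$ and $S$ by*
$$\mathbb E[V\mid W]=\lambda\theta(\pi-W)+R,\qquad \frac1{2\lambda}\mathbb E[V^2\mid W]=W^{*2}-W^2+S. \tag{1}$$
*Let*
$$A_1=\frac{\mathbb E\|R\|}{\lambda},\qquad A_2=\mathbb E\|S\|,\qquad A_3=\frac{\mathbb E\|V\|^3}{6\lambda}.$$
*Then, for every $H\in\mathcal H_1\cup\mathcal H_2$,*
$$|\mathbb EH(W)-\mathbb EH(Z)|\le\frac{2L_1}{\theta}A_1+\frac{2L_2}{\theta+1}A_2+\frac{8L_3}{3(\theta+2)}A_3. \tag{2}$$

This contains the main theorem of Gan and Ross [11, Theorem 1.3]. Both of their versions of $A_3$ equal ours, because $\|V^m\|=\|V\|^m$. Their bound is the right side of (2) plus the nonnegative quantity
$$\frac{2L_1}{\theta}(A_2+A_3)+\frac{cL_2}{\theta+1}A_3,$$
where $c=8$ for $\mathcal H_1$ and $c=6$ for $\mathcal H_2$. They also assume that $W,W'$ are atomic and $\pi$ is diffuse, which we do not need. (They write $\lambda\in\mathbb R$, but their bound presupposes $\lambda>0$. For $\lambda<0$ our proof applies with $|\lambda|$ in $A_1$ and $A_3$.)

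### Earlier proofs

The proof in [11] solves a Stein equation using the Fleming–Viot semigroup, and then bounds the derivatives of the solution. For $\mathcal H_1$ it uses the Ethier–Griffiths transition function [6] and couplings of two, four and eight copies of the process, extending the finite-dimensional argument of Gan, Röllin and Ross [10]. For $\mathcal H_2$ it uses a separate argument based on the dual process of Dawson and Hochberg [4].

Gan [8] developed the duality method for polynomial test functions. In [9] he simplified and improved the derivative bounds for $\mathcal H_2$. That argument still uses Fleming–Viot duality, takes the solution of the Stein equation from [11], and does not treat $\mathcal H_1$. Braverman and Gan [3] avoid derivative bounds for the diffusion, but their result concerns the Wright–Fisher chain with finitely many types. I know of no earlier proof of the whole theorem other than the original one.

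### What is new

We prove a single inequality for the polynomials $\langle f,\mu^n\rangle$, by induction on $n$, and read off both cases from it. The earlier bounds for polynomials involve $(n)_m\|f\|_\infty$, which diverges when one approximates a function in $\mathcal H_1$ by polynomials of growing degree. We measure $f$ by its mixed differences instead, and the resulting bound survives the approximation. The new ingredients are the contraction in Lemma 3 and the induction in Proposition 5.

The remaining ideas are known.

* The operator $T$ below is the urn rule of Blackwell and MacQueen [2]. Up to symmetrisation, it is also the mean of one jump of the dual process in [4, 8, 9, 11].
* Taylor expansion of the identity $\mathbb EF(W')=\mathbb EF(W)$ is Röllin's form [12] of Stein's exchangeable pairs argument, also used in [11].
* The polynomial approximation is Bernstein's [1].

Lemma 3 can be seen as a discrete relative of Ethier's derivative estimates for Wright–Fisher diffusions [5]. Section 2 proves everything it uses, apart from the characterisation of $Z$ recalled above.

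## 2. Proof of Theorem 1

All functions on $E^n$ are bounded and measurable. Functions on $E^0$ are constants.

### Mixed differences

Let $f$ be symmetric on $E^n$ and let $1\le m\le n$. Given $x,y\in E^n$, let $x^I$ be $x$ with $x_i$ replaced by $y_i$ for each $i\in I$. Define
$$d_m(f)=\sup_{x,y}\Big|\sum_{I\subseteq\{1,\dots,m\}}(-1)^{|I|}f(x^I)\Big|,\qquad [f]_m=(n)_m\,d_m(f). \tag{3}$$
The sum is the result of taking one difference in each of the first $m$ coordinates. By symmetry, any $m$ distinct coordinates give the same supremum. For $m>n$ put $[f]_m=0$.

Call a signed measure $\sigma$ on $E^m$ *centred* if integrating out any one coordinate gives the zero measure. For such $\sigma$ and any probability measure $\mu$,
$$(n)_m\,|\langle f,\sigma\otimes\mu^{n-m}\rangle|\le[f]_m\,\|\sigma\|. \tag{4}$$
To see this, fix $y$ and integrate the sum in (3) over $x$ against $\sigma\otimes\mu^{n-m}$. A term with $i\in I$ does not depend on $x_i$, so its integral is zero. Only the term $f(x)$ remains.

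### The urn step

For $f$ on $E^n$ with $n\ge1$, and $x\in E^{n-1}$, define
$$Tf(x)=\frac1{\theta+n-1}\Big(\theta\int f(x,z)\,\pi(dz)+\sum_{j=1}^{n-1}f(x,x_j)\Big). \tag{5}$$
If $f$ is symmetric, so is $Tf$.

**Lemma 2** (Blackwell–MacQueen). $\ \mathbb E\langle f,Z^n\rangle=\mathbb E\langle Tf,Z^{n-1}\rangle$.

*Proof.* Both sides integrate $f$ against a probability measure on $E^n$. It therefore suffices to take $f$ to be the indicator of $B_{i_1}\times\dots\times B_{i_n}$, where $B_1,\dots,B_d$ is a measurable partition of $E$. Let $a_i=\theta\pi(B_i)$, and let $n_i$ count the occurrences of $i$ in $i_1,\dots,i_n$. The left side is the Dirichlet moment
$$\frac{\prod_ia_i(a_i+1)\cdots(a_i+n_i-1)}{\theta(\theta+1)\cdots(\theta+n-1)}.$$
This equals $(a_{i_n}+n_{i_n}-1)/(\theta+n-1)$ times the corresponding moment for $i_1,\dots,i_{n-1}$. By (5), $Tf$ is the same factor times the indicator of $B_{i_1}\times\dots\times B_{i_{n-1}}$. ∎

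**Lemma 3** (contraction). *For symmetric $f$ on $E^n$ and all $m,n\ge1$,*
$$[Tf]_m\le\Big(1-\frac{q_m}{q_n}\Big)[f]_m.$$

*Proof.* Both sides vanish if $m\ge n$, so let $m<n$. Take differences in $x_1,\dots,x_m$ of each term in (5).

In $f(x,z)$, and in $f(x,x_j)$ with $j>m$, the last argument does not move. The result is thus at most $d_m(f)$ in absolute value.

In $f(x,x_j)$ with $j\le m$, the variable $x_j$ occurs twice, and we change its occurrences one at a time. Taking $j=1$ for notation, and writing $w=(x_2,\dots,x_{n-1})$, we have
$$f(x_1,w,x_1)-f(y_1,w,y_1)=\big[f(x_1,w,x_1)-f(y_1,w,x_1)\big]+\big[f(y_1,w,x_1)-f(y_1,w,y_1)\big].$$
The other $m-1$ differences act on $w$. They turn each bracket into a mixed difference of $f$ in $m$ distinct coordinates, so the result is at most $2d_m(f)$ in absolute value.

Adding these contributions gives
$$d_m(Tf)\le\frac{\theta+n-1+m}{\theta+n-1}\,d_m(f). \tag{6}$$
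Now multiply by $(n-1)_m=\frac{n-m}{n}(n)_m$ and use the identity $(n-m)(\theta+n-1+m)=q_n-q_m$. ∎

### The pair satisfies the urn identity approximately

**Lemma 4.** *For symmetric $f$ on $E^n$ with $n\ge1$,*
$$\big|\mathbb E\langle f,W^n\rangle-\mathbb E\langle Tf,W^{n-1}\rangle\big|\le\frac1{q_n}\sum_{m=1}^3[f]_mA_m.$$

*Proof.* Since $V(E)=0$, each $V^m$ is centred. So are $\pi-W$ and $W^{*2}-W^2$. By (1), $R$ and $S$ are centred as well.

Let $g(t)=\langle f,(W+tV)^n\rangle$, a polynomial in $t$. By symmetry,
$$g^{(m)}(t)=(n)_m\langle f,V^m\otimes(W+tV)^{n-m}\rangle.$$
Here and below, a term with coefficient $(n)_m=0$ is omitted. For $t\in[0,1]$, the measure $W+tV$ is a probability measure, so (4) gives $|g'''(t)|\le[f]_3\|V\|^3$. Since $W'$ and $W$ have the same law, $\mathbb Eg(1)=\mathbb Eg(0)$. Taylor's theorem yields
$$\frac1\lambda\,\Big|\mathbb E\big[g'(0)+\tfrac12g''(0)\big]\Big|\le[f]_3A_3. \tag{7}$$

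On the other hand, (1) gives
$$\begin{aligned}
\frac1\lambda\mathbb E\big[g'(0)+\tfrac12g''(0)\,\big|\,W\big]
={}&n\theta\langle f,(\pi-W)\otimes W^{n-1}\rangle+(n)_2\langle f,(W^{*2}-W^2)\otimes W^{n-2}\rangle\\
&+\frac n\lambda\langle f,R\otimes W^{n-1}\rangle+(n)_2\langle f,S\otimes W^{n-2}\rangle.
\end{aligned}$$
By (5) and symmetry, the first line on the right equals
$$q_n\big(\langle Tf,W^{n-1}\rangle-\langle f,W^n\rangle\big).$$
By (4), the second line is at most $[f]_1\|R\|/\lambda+[f]_2\|S\|$ in absolute value. Take expectations and apply (7). ∎

### The induction

**Proposition 5.** *For symmetric $f$ on $E^n$, the error $e(f)=\mathbb E\langle f,W^n\rangle-\mathbb E\langle f,Z^n\rangle$ satisfies*
$$|e(f)|\le\sum_{m=1}^3\frac{[f]_m}{q_m}A_m.$$

*Proof.* For $n=0$ both sides vanish. For $n\ge1$, apply Lemmas 2 and 4, then the induction hypothesis for $Tf$ together with Lemma 3:
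$$\begin{aligned}
|e(f)|&\le|e(Tf)|+\frac1{q_n}\sum_{m=1}^3[f]_mA_m\\
&\le\sum_{m=1}^3\Big\{\frac1{q_m}\Big(1-\frac{q_m}{q_n}\Big)+\frac1{q_n}\Big\}[f]_mA_m
=\sum_{m=1}^3\frac{[f]_m}{q_m}A_m.\qquad∎
\end{aligned}$$

### The two classes of test functions

The right side of (2) is $\sum_{m=1}^32^mL_mA_m/q_m$. By Proposition 5, it suffices to show that $H$ is a uniform limit of polynomials $\langle f,\mu^n\rangle$ with $f$ symmetric and $[f]_m\le2^mL_m$ for $m=1,2,3$.

If $H(\mu)=\langle\varphi,\mu^k\rangle$ is in $\mathcal H_2$, let $f$ be the symmetrisation of $\varphi$. Then $H(\mu)=\langle f,\mu^k\rangle$ and $[f]_m\le(k)_m2^m\|\varphi\|_\infty=2^mL_m$.

If $H\in\mathcal H_1$, put $\Phi=(\varphi_1,\dots,\varphi_k)$ and, for $n\ge3$,
$$f_n(x_1,\dots,x_n)=h\Big(\frac1n\sum_{i=1}^n\Phi(x_i)\Big).$$
Under $\mu^n$, the average $\frac1n\sum_i\varphi_j(x_i)$ has mean $\langle\varphi_j,\mu\rangle$ and variance at most $\|\varphi_j\|_\infty^2/n$. Hence, for every $\mu$,
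$$|\langle f_n,\mu^n\rangle-H(\mu)|\le c_1s/\sqrt n.$$

Replacing $x_i$ by $y_i$ shifts the argument of $h$ by a vector $v_i$ with $\|v_i\|_1\le2s/n$. With $\Delta_vh(z)=h(z+v)-h(z)$, the sum in (3) is therefore a value of $\pm\Delta_{v_1}\cdots\Delta_{v_m}h$. We have
$$|\Delta_{v_1}\cdots\Delta_{v_m}h|\le c_m\prod_{i=1}^m\|v_i\|_1,\qquad m=1,2,3.$$
For $m=1$ this is the mean value theorem. For $m=2$ it follows from
$$\Delta_{v_1}\Delta_{v_2}h(z)=\int_0^1\!\!\int_0^1v_1^{\mathsf T}\,\nabla^2h(z+t_1v_1+t_2v_2)\,v_2\,dt_1\,dt_2.$$
For $m=3$, subtract this formula at $z$ from the same formula at $z+v_3$.

Thus $[f_n]_m\le n^mc_m(2s/n)^m=2^mL_m$. This completes the proof of Theorem 1. ∎

## 3. Complements

The proof of Theorem 1 is complete. This section derives the sampling and Wright–Fisher results of [11] briefly as well.

### Samples

The only properties of $d_m$ used for Proposition 5 are (4) and (6). Both hold trivially with $\|f\|_\infty$ in place of $d_m(f)$. The same induction therefore gives, for every bounded measurable $f$ on $E^n$ (after symmetrising),
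$$|e(f)|\le\|f\|_\infty\Big(\frac n\theta A_1+\frac{(n)_2}{2(\theta+1)}A_2+\frac{(n)_3}{3(\theta+2)}A_3\Big). \tag{8}$$
These are the constants that Gan's improved derivative bounds [9] yield for $\mathcal H_2$.

Take $f=\mathbf 1_C-\frac12$ for measurable $C\subseteq E^n$. Then the total variation distance between the laws of $n$-samples from $W$ and from $Z$ is at most half the bracket in (8). The same bound holds for the partitions that the samples induce. For diffuse $\pi$ this gives approximation by the Ewens sampling formula, without the smoothing argument or the assumption of independent labels in [11, Lemma 1.15].

### The Wright–Fisher model

In each generation, each of $N$ children independently picks a uniform parent. A child whose parent has type $x$ mutates with probability $p(x)$ to a type drawn from $\kappa_x$, and otherwise has type $x$. Let $W$ be a stationary empirical measure of types, $K$ its number of distinct types, and $W'$ the empirical measure of the next generation. Put $r=\|p\|_\infty$ and $u=Nr$.

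**Proposition 6.** *With $\lambda=1/(2N)$,*
$$\begin{aligned}
A_1&\le4N\sup_x\Big|p(x)-\frac\theta{2N}\Big|+\theta\sup_x\|\kappa_x-\pi\|,\\
A_2&\le6r+4Nr^2,\\
A_3&\le\frac{\mathbb EK^{3/2}}{3\sqrt N}\Big(\sqrt2+2(u^3+3u^2+u)^{1/3}\Big)^3.
\end{aligned}$$
*Moreover, $\mathbb EK^2\le1+18u\log N+72(u\log N)^2$.*

Since $u^3+3u^2+u\le\frac52(u^3+u)$, these estimates together with (2) and (8) imply Theorem 1.6 and Corollary 1.9 of [11]. The last estimate improves their Theorem 1.10, which gives $\mathbb EK^2\le(4+12000u+6\cdot10^6u^2)(\log N)^2$ for $N\ge3$.

*Proof.* Given $W$, the measure $W'$ is the empirical measure of $N$ independent draws from $\nu=W+b$, where
$$b=\int p(x)(\kappa_x-\delta_x)\,W(dx),\qquad\|b\|\le2r.$$
So $\mathbb E[V\mid W]=b$ and $\mathbb E[V^2\mid W]=b^2+(\nu^{*2}-\nu^2)/N$. Hence
$$R=\int\big[(p(x)-\lambda\theta)(\kappa_x-\delta_x)+\lambda\theta(\kappa_x-\pi)\big]W(dx),\qquad S=Nb^2+b^{*2}-b\otimes\nu-W\otimes b,$$
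which gives the bounds on $A_1$ and $A_2$.

For $A_3$, condition on $W$. Let $N_1,\dots,N_K$ be its type counts, $M_i$ the number of children whose parent has the $i$th type, and $B$ the number of mutations. Then $N\|V\|\le\sum_i|M_i-N_i|+2B$. The variables $M_i$ and $B$ are conditionally binomial, so
$$\mathbb E[(M_i-N_i)^4\mid W]\le3N_i^2+N_i\le4N_i^2,\qquad\mathbb E[B^3\mid W]\le u^3+3u^2+u.$$
Minkowski's inequality and $\sum_i\sqrt{N_i}\le\sqrt{KN}$ give
$$N\,\mathbb E[\|V\|^3\mid W]^{1/3}\le\sqrt{2KN}+2(u^3+3u^2+u)^{1/3}.$$
Since $KN\ge1$ and $A_3=\frac N3\mathbb E\|V\|^3$, the bound on $A_3$ follows.

For $K$ we use a standard drift argument. Run the stationary chain from the infinite past, and let $X_t$ be the number of ancestors of the present population $t$ generations back. This is a Markov chain. For $2\le j\le N$, Bonferroni's inequality gives
$$\mathbb E[X_{t+1}\mid X_t=j]=N\big(1-(1-\tfrac1N)^j\big)\le j-\frac1N\binom j2+\frac1{N^2}\binom j3\le j\Big(1-\frac j{6N}\Big).$$
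Put $w_t=X_t\mathbf 1\{X_t\ge2\}$ and $\Lambda=\sum_{t\ge0}w_t$. By Jensen's inequality,
$$\mathbb E[\log X_{t+1}\mid X_t]\le\log X_t-\frac{w_t}{6N}.$$
Summing over $t$ gives $\mathbb E\Lambda\le\ell:=6N\log N$, from every starting state. Since $\Lambda^2\le2\sum_tw_t\sum_{t'\ge t}w_{t'}$, the Markov property gives $\mathbb E\Lambda^2\le2\ell^2$.

Give each individual an independent uniform mark in $[0,1]$, and let it mutate when the mark is below $p(x)$, where $x$ is its parent's type. Every present type is either the type of the most recent common ancestor or arose by mutation in one of the $\Lambda$ individuals counted above. So $K\le1+Y$, where $Y$ counts those among them with mark below $r$. Given the genealogy, $Y$ is binomial with parameters $\Lambda$ and $r$. Therefore
$$\mathbb EK^2\le1+3r\,\mathbb E\Lambda+r^2\,\mathbb E\Lambda^2\le1+3r\ell+2r^2\ell^2,$$
which is the stated bound. ∎
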